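\documentclass{amsart}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ock}{\omega_1^{\mathrm{ck}}}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\CatSpec}{CatSpec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
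\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Categoricity spectra vs.\ path spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The categoricity spectrum of a computable structure is always the set of degrees that compute a path through each ill-founded member of some computable sequence of trees. Above $\mathbf 0''$, every set of this form is known to be a categoricity spectrum. We show that this characterization is false in general, and already above $\mathbf 0'$. Consequently, categoricity spectra and bi-embeddable categoricity spectra are different, which answers a question of Bazhenov, Fokina, Rossegger, and San Mauro. We also prove a characterization that needs no oracle: sequences consisting only of ill-founded trees give exactly the categoricity spectra of structures with a $\Sigma^0_3$ index set.
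\end{abstract}

\maketitle

The categoricity spectrum measures how hard it is to match the computable copies of a structure with one another. Fokina, Kalimullin, and Miller introduced it in \cite{FKM10}, and the main problem since then has been to determine which sets of Turing degrees arise. Franklin, Rossegger, and Turetsky \cite{FRT26} showed how a bound on Scott rank restricts the possibilities: for $0<\alpha<\ock$, a degree lies in the spectrum of every computable structure of Scott rank $\alpha$ exactly when it computes all $\Delta^0_{2\alpha+1}$ sets. Here we drop the bound and ask which restrictions are left.

Our references are \cite{AK00} for computable structures and \cite{Sac90} for hyperarithmetical theory.

\begin{definition}
Let $\A$ be a computable structure. Its \define{categoricity spectrum} $\CatSpec(\A)$ is the set of degrees that compute an isomorphism from $\A$ onto each of its computable copies. Its \define{index set} $I(\A)$ is the set of indices of those copies.
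\end{definition}

\begin{definition}
The \define{path spectrum} of a uniformly computable sequence $(T_n)_{n\in\omega}$ of subtrees of $\omega^{<\omega}$ is the set of degrees that compute a path through each ill-founded $T_n$. A path spectrum is \define{total} if it comes from a sequence in which every tree is ill-founded.
\end{definition}

The isomorphisms between two computable structures are coded by the paths of a computable tree, so every categoricity spectrum is a path spectrum. Work on the converse began with Turetsky \cite{Tur20}, who coded the paths of a tree into the automorphisms of a computably categorical structure, modulo $\mathbf 0''$. Csima and Rossegger \cite{CR24} used this to realize the spectrum of any single ill-founded tree whose paths compute $\emptyset''$. The strongest result so far is \cite[Theorem C]{Deg26}: the intersection of any path spectrum with the cone above $\mathbf 0''$ is a categoricity spectrum, and the path spectra are exactly the bi-embeddable categoricity spectra. (These are defined like categoricity spectra, with embeddings in both directions in place of isomorphisms.) Outside the cone above $\mathbf 0''$, Csima and Ng \cite{CN22} realized the cone above each $\Delta^0_2$ degree, and \cite{CR24} does the same for each degree between $\mathbf 0'$ and $\mathbf 0''$.

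All of this suggests that $\mathbf 0''$ is an artifact of the priority method and that the categoricity spectra are just the path spectra. By \cite{Deg26}, whether this is so is the question of Bazhenov, Fokina, Rossegger, and San Mauro \cite[Section 3]{BFRS21} of whether the two kinds of spectra can be separated. Our main result is that the suggestion is wrong, and that $\mathbf 0''$ cannot even be lowered to $\mathbf 0'$.

\begin{theorem}\label{thm:main}
There is a path spectrum $S$, contained in the cone above $\mathbf 0'$, that is not a categoricity spectrum. In fact, Kleene's $\cO$ is hyperarithmetical in every member of $S$, while every categoricity spectrum that includes $S$ has a member in which $\cO$ is not hyperarithmetical.
\end{theorem}

The obstruction comes entirely from the well-founded trees in the sequence. Without them the converse holds, with no oracle at all.

\begin{theorem}\label{thm:total}
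A set of degrees is a total path spectrum if and only if it is the categoricity spectrum of a computable structure whose index set is $\Sigma^0_3$.
\end{theorem}

Back-and-forth relations, index sets, and descending sequences all appear in \cite{FRT26}, where structural information is used to bound the complexity of isomorphisms. We use them in the other direction. If generic descending sequences through a nonstandard ordinal compute an isomorphism, then finite descending sequences give effective back-and-forth relations between the two copies. Such relations between $\A$ and a structure not isomorphic to it make $I(\A)$ complicated. So when $\CatSpec(\A)$ has a weak member, having such relations is equivalent to being a copy of $\A$, and $I(\A)$ is arithmetical. Sequences of trees are subject to no such constraint.

Section \ref{sec:bf} proves the result on back-and-forth relations, and Section \ref{sec:sep} derives Theorem \ref{thm:main} from it. Section \ref{sec:total} proves Theorem \ref{thm:total}. Section \ref{sec:end} combines the two theorems into an exact characterization for a large family of spectra (Theorem \ref{thm:exact}). We do not obtain a description of all categoricity spectra, and the analogue of Theorem \ref{thm:main} for degrees of categoricity is left open. Only the statements about bi-embeddability depend on \cite{Deg26}.

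\section{Index sets and back-and-forth systems}\label{sec:bf}

Computable structures have domain $\omega$ and a computable relational language, and $(\M_e)_{e\in\omega}$ lists the partial computable structures in that language. For a set $S$ of degrees we write $X\in S$ when $\deg X\in S$.

Suppose $P=\{y:\forall u\,\exists v\,R^{y\oplus Z}(u,v)\}$ is a $\Pi^0_2(Z)$ class, and let $h_y(u)$ be the least witness $v$. Then $h_y\le_T y\oplus Z$, and $\{y\oplus h_y:y\in P\}$ is a $\Pi^0_1(Z)$ class. We call this \define{Skolemization}. It allows us to specify a path spectrum by a uniform sequence of $\Pi^0_2$ classes.

\begin{lemma}\label{lem:basic}
Let $\A$ be a computable structure and let $Z\in\{\emptyset,\emptyset'\}$.
\begin{enumerate}
\item $\CatSpec(\A)$ is a path spectrum.
\item If $X\in\CatSpec(\A)$, then $I(\A)$ is $\Sigma^0_3(X)$.
\item If $I(\A)$ is $\Sigma^0_3(Z)$, then the members of $\CatSpec(\A)$ that compute $Z$ form a total path spectrum.
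\item Every total path spectrum has a member in which $\cO$ is not hyperarithmetical.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_e$ be the class of isomorphisms from $\A$ onto $\M_e$, taken to be empty if $\M_e$ is not total. These classes are uniformly $\Pi^0_2$, which gives (1). In the situation of (2), $e\in I(\A)$ if and only if $\Phi_i^X\in P_e$ for some $i$.

For (3), write $I(\A)=\{e:\exists k\,\forall u\,\exists v\,R^Z(e,k,u,v)\}$. Let $P_{e,k}$ consist of all $Y\oplus f$ such that $Y=Z$ and either $f\in P_e$ or $\forall v\,\neg R^Y(e,k,f(0),v)$. Since $\{Z\}$ is a $\Pi^0_2$ class, the $P_{e,k}$ are uniformly $\Pi^0_2$. If $k$ witnesses $e\in I(\A)$, then $P_{e,k}=\{Z\oplus f:f\in P_e\}$, which is nonempty. Otherwise $P_{e,k}$ has a $Z$-computable member. So these classes define the required spectrum.

For (4), apply Gandy's basis theorem to the product of the trees.
\end{proof}

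\begin{definition}
A \define{back-and-forth system of length $m$} from $\A$ to $\B$ is a sequence $F_0\supseteq F_1\supseteq\dots\supseteq F_m\neq\emptyset$ of sets of finite partial isomorphisms from $\A$ to $\B$ with the following property. For all $i<m$, $f\in F_{i+1}$, and $k\in\omega$, some extension of $f$ in $F_i$ has $0,\dots,k-1$ in both its domain and its range. The system is \define{$Z$-c.e.} if each $F_i$ is.
\end{definition}

We need a version of the pairs of structures theorem of Ash and Knight \cite{AK90}. It differs from theirs in that the system is only c.e.\ in $\emptyset'$ and need not consist of the standard back-and-forth relations, while the structures produced are still computable.

\begin{theorem}\label{thm:pairs}
Let $\A$ and $\B$ be computable structures, and suppose that there is a $\emptyset'$-c.e.\ back-and-forth system of length $m\ge1$ from $\A$ to $\B$. Then for every $K\le_T\emptyset^{(m)}$ there is a uniformly computable sequence $(\C_n)_{n\in\omega}$ such that $\C_n\cong\A$ for $n\in K$ and $\C_n\cong\B$ for $n\notin K$.
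\end{theorem}

We remove one jump at a time, in the style of Montalb\'an's game metatheorem \cite{Mon}. The last step uses a waiting argument like the one in Goncharov's theorem on $\Delta^0_2$ isomorphisms \cite{Gon82}.

\begin{proof}
A \define{position} is a pair $p=(\M,\bar a)$, where $\M$ is one of $\A,\B$ and $\bar a$ is a tuple of distinct elements of $\M$. Let $|p|$ be the length of $\bar a$. Write $p\subseteq q$ if $q$ is in the same structure and its tuple extends $\bar a$. Call $p$ \define{$k$-large} if $\bar a$ contains $0,\dots,k-1$.

Let $\equiv_i$ be the equivalence relation on positions generated by the pairs $(\A,\bar a)$, $(\B,f(\bar a))$ with $f\in F_i$. These relations are c.e.\ in $\emptyset'$, and they are preserved when both positions are cut down to the same length. The two empty positions are $\equiv_m$-equivalent, and $\equiv_0$-equivalent positions have the same atomic type. Applying the back-and-forth property to each link in a chain of generating pairs gives:
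\begin{equation}\tag{$\ast$}\label{eq:ext}
\text{if $p\equiv_{i+1}q$ and $p\subseteq p'$, then there is $q'\supseteq q$ with $p'\equiv_i q'$.}
\end{equation}

A \define{stack} is a sequence $r_0,t_0,r_1,\dots,t_{j-1},r_j$ of positions in which $r_0$ is the empty position of $\A$ and each $r_{l+1}$ is an $l$-large extension of $t_l$. It \define{follows} a partial function $\Sigma$ if $t_l=\Sigma(r_0,\dots,r_l)$ for all $l<j$. We call $\Sigma$ an \define{$i$-strategy} if, for every stack that follows it, $\Sigma(r_0,\dots,r_j)$ is defined and is $\equiv_i$-equivalent to $r_j$. A \define{play} of $\Sigma$ is an infinite stack that follows $\Sigma$. The strategy \define{yields} $\M$ if in every play some infinite subsequence of $(r_l)$ is a $\subseteq$-increasing chain of positions in $\M$. By largeness, the union of such a chain enumerates $\M$.

Fix $n$, and let $\M=\A$ if $n\in K$ and $\M=\B$ otherwise. There is an $m$-strategy yielding $\M$: answer $r_0$ with the empty position of $\M$, and afterwards answer $r_j$ with $r_j$. It is computable from $\emptyset^{(m)}$, uniformly in $n$.

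Now let $\Sigma$ be any strategy computable from a jump $Y'$, and let $\Sigma_s$ be its $Y$-computable approximation at stage $s$. An \define{$s$-revision} of the stack $r_0,t_0,\dots,r_j$ is a pair $(l,t)$ with $l\le j$ such that
\begin{itemize}
\item $t_h=\Sigma_s(r_0,\dots,r_h)$ for all $h<l$,
\item $t=\Sigma_s(r_0,\dots,r_l)$, and
\item either $l=j$ or $t\ne t_l$.
\end{itemize}
To \define{apply} it with an $l$-large position $r\supseteq t$ is to pass to the stack $r_0,t_0,\dots,r_l,t,r$. Every stack has a \define{true revision}: take the largest $l\le j$ such that $r_0,t_0,\dots,r_l$ follows $\Sigma$, and let $t=\Sigma(r_0,\dots,r_l)$. This is an $s$-revision for all large $s$.

\begin{claim}\label{cl:converge}
Start with the stack $r_0$, and at each step $k$ apply an $s$-revision for some $s\ge k$. Then the stacks converge termwise to a play of $\Sigma$.
\end{claim}
\begin{proof}
Suppose that from some step on, all stacks begin with the same $r_0,t_0,\dots,r_l$, and that this follows $\Sigma$. Go to a later step after which the approximations to $\Sigma(r_0,\dots,r_h)$ are correct for all $h\le l$. The revision applied there has index at least $l$. If the index is $l$, it installs the correct value of $t_l$. If the index is larger, $t_l$ is already correct. All later revisions have index greater than $l$, so $t_l$ and $r_{l+1}$ never change again.
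\end{proof}

\begin{claim}\label{cl:down}
Let $1\le i<m$. From a $\emptyset^{(i+1)}$-computable $(i+1)$-strategy $\Sigma$ yielding $\M$, we can uniformly obtain a $\emptyset^{(i)}$-computable $i$-strategy yielding $\M$.
\end{claim}
\begin{proof}
Write $q_0,p_0,q_1,p_1,\dots$ for a play of the strategy to be defined. When it has to answer $q_k$, the strategy holds an auxiliary stack $r_0,t_0,\dots,r_j$ with $j\le k$, $r_j=q_k$, and $r_l\equiv_{i+1}t_l$ for all $l<j$. It searches for $s\ge k$, an $s$-revision $(l,t)$, and a position $p$ such that
\[ r_l\equiv_{i+1}t\subseteq p\equiv_i q_k . \]
It answers $p_k=p$. On receiving $q_{k+1}\supseteq p$, it applies the revision with $q_{k+1}$.

The search is effective in $\emptyset^{(i)}$ because $i\ge1$. It succeeds because the true revision $(l,t)$ satisfies $t\equiv_{i+1}r_l\equiv_{i+1}q_k\restrict|r_l|$, so that \eqref{eq:ext} supplies $p$. By Claim \ref{cl:converge}, the auxiliary stacks converge to a play of $\Sigma$. The terms $r_l$ of that play form a subsequence of $(q_k)$, so the new strategy yields $\M$.
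\end{proof}

\begin{claim}\label{cl:last}
From a $\emptyset'$-computable $1$-strategy $\Sigma$ yielding $\M$, we can uniformly obtain a computable copy of $\M$.
\end{claim}
\begin{proof}
Fix an effective list of the atomic formulas. For a position $p$, consider those among the first $|p|$ formulas that use only the variables $x_0,\dots,x_{|p|-1}$, and let $D(p)$ contain each of them or its negation, whichever is true of the tuple of $p$. Say that $r$ \define{admits} $q$ if $D(q)\subseteq D(r')$ for some $r'\supseteq r$. This relation is c.e.

We maintain a stack in which every $r_l$ admits the last term $r_j$. At step $k$, search for $s\ge k$, an $s$-revision $(l,t)$, and a $k$-large $q\supseteq t$ such that $D(r_j)\subseteq D(q)$ and each of $r_0,\dots,r_l$ admits $q$. Apply the revision with $q$.

To see that the search succeeds, let $(l,t)$ be the true revision. Choose $r'\supseteq r_l$ with $D(r_j)\subseteq D(r')$. Since $t\equiv_1r_l$, \eqref{eq:ext} gives $t'\supseteq t$ with $D(t')=D(r')$. Let $q$ be any $k$-large extension of $t'$. The stack $r_0,t_0,\dots,r_l,t,q$ follows $\Sigma$, so $r_h\equiv_1q\restrict|r_h|$ for all $h\le l$. By \eqref{eq:ext} again, $r_h$ admits $q$.

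The sets $D(q)$ increase with $k$, and their union is the atomic diagram of a computable structure. By Claim \ref{cl:converge}, the stacks converge to a play of $\Sigma$. Hence infinitely many of the positions $q$ form an increasing chain enumerating $\M$, and the structure is a copy of $\M$.
\end{proof}

Applying Claim \ref{cl:down} $m-1$ times and then Claim \ref{cl:last} produces $\C_n$, uniformly in $n$.
\end{proof}

\section{A path spectrum that is not a categoricity spectrum}\label{sec:sep}

In this section we prove Theorem \ref{thm:main}. The \define{well-founded part} $W$ of a linear order $L$ is its largest well-ordered initial segment. Following \cite{CFT23}, a descending sequence is \define{tight} if it goes below every element of $L\setminus W$.

\subsection{Systems from descending sequences}

\begin{lemma}\label{lem:systems}
Let $L$ be a computable linear order whose well-founded part $W$ is not arithmetical, and let $Z\in\{\emptyset,\emptyset'\}$. Let $\A$ and $\B$ be computable structures such that $Z\oplus g$ computes an isomorphism from $\A$ onto $\B$ for every tight descending sequence $g$. Then for every $m$ there is a $Z$-c.e.\ back-and-forth system of length $m$ from $\A$ to $\B$.
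\end{lemma}
\begin{proof}
Let $P$ be the tree of finite descending sequences in $L\setminus W$. This set is nonempty and has no least element, so $P$ has no leaves and the tight sequences are comeager in $[P]$. By the Baire category theorem, there are an index $e$ and a nonempty $\sigma\in P$ such that $\Phi_e^{Z\oplus g}$ is an isomorphism from $\A$ onto $\B$ for a dense set of the paths $g\in[P]$ extending $\sigma$.

For a finite sequence $\tau$, let $f_\tau$ be the finite function that $\Phi_e^{Z\oplus\tau}$ computes on inputs below $|\tau|$ within $|\tau|$ steps. Call $\tau$ \define{$k$-good} if the domain and range of $f_\tau$ both contain $0,\dots,k-1$. By density, if $\tau\in P$ extends $\sigma$, then $f_\tau$ is a partial isomorphism, and $\tau$ has a $k$-good extension in $P$ for every $k$.

For $a\in L$, let $N_a$ be the computable set of finite descending sequences that extend $\sigma$ and have all entries $\ge_La$. If $a\notin W$, then $N_a\subseteq P$. If $a\in W$, then $N_a$ contains every extension of $\sigma$ in $P$. For $a\notin W$, put
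\[ V_a=\{b\le_La:\text{for all $\tau\in N_a$ and all $k$, $\tau$ has a $k$-good extension in $N_b$}\}. \]
Then $V_a$ is arithmetical and includes $W$. Since $W$ is not arithmetical, $V_a$ has an element outside $W$.

Let $a_m$ be the last entry of $\sigma$. For $i=m-1,\dots,0$ in turn, choose $a_i\in V_{a_{i+1}}\setminus W$. The sets $F_i=\{f_\tau:\tau\in N_{a_i}\}$ form the required system.
\end{proof}

\subsection{A weak descending sequence}
We need an order to which Lemma \ref{lem:systems} applies and which has a tight descending sequence with weak jumps. The next lemma goes back to Harrington. We recall the priority-free argument, which is in the manner of Simpson \cite{Sim16}.

\begin{lemma}\label{lem:harrington}
For every set $Z$ and every $\Pi^0_1(Z')$ class $P\subseteq\omega^\omega$, there are a $\Pi^0_1(Z)$ class $Q$ and a bijection $x\mapsto x^*$ from $P$ onto $Q$ such that $(x^*\oplus Z)'\equiv_Tx^*\oplus Z'\equiv_Tx\oplus Z'$.
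\end{lemma}
\begin{proof}
Define a $Z'$-computable map $G$ on strings. Let $G(\emptyset)=\emptyset$. If $|\sigma|=n$, let $G(\sigma\concat i)$ be the first $\tau\supseteq G(\sigma)\concat i$ with $\Phi_n^{\tau\oplus Z}(n)\downarrow$, or $G(\sigma)\concat i$ if there is none. Put $G(x)=\bigcup_nG(x\restrict n)$.

With oracle $Z'$ we can compute $G(x)$ from $x$ and conversely. The $n$-th step decides whether $n\in(G(x)\oplus Z)'$. Thus $G(x)$ satisfies the stated equivalences. The image $G[P]$ is a $\Pi^0_1(Z')$ class, and hence a $\Pi^0_2(Z)$ class. Let $Q$ be its Skolemization.
\end{proof}

\begin{lemma}\label{lem:order}
There is a computable linear order whose well-founded part is not hyperarithmetical and which has a tight descending sequence $g$ with $\emptyset^{(5)}\not\le_Tg^{(4)}$.
\end{lemma}
\begin{proof}
Let $P_5$ be a nonempty $\Pi^0_1$ class in $\omega^\omega$ with no hyperarithmetical member. For $i=4,\dots,0$, apply Lemma \ref{lem:harrington} to $P_{i+1}$ with $Z=\emptyset^{(i)}$ to get a $\Pi^0_1(\emptyset^{(i)})$ class $P_i$. Let $x_0\in P_0$, and let $x_i$ be the corresponding member of $P_i$. By induction, $x_0^{(i)}\equiv_Tx_i\oplus\emptyset^{(i)}$ for $i\le5$. In particular, $x_0$ is not hyperarithmetical. Also
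\[ x_0^{(5)}\equiv_Tx_4\oplus\emptyset^{(5)}\le_Tx_0^{(4)}\oplus\emptyset^{(5)}, \]
so $\emptyset^{(5)}\not\le_Tx_0^{(4)}$.

Let $T$ be a computable tree with $[T]=P_0$, let $L$ be its Kleene--Brouwer order, and let $x$ be its leftmost path. The nodes of $T$ to the left of $x$ are exactly those that precede every $x\restrict n$ in $L$. They are well ordered, since a descending sequence of them would produce a path to the left of $x$. So they make up the well-founded part $W$, and $g(n)=x\restrict n$ is a tight descending sequence of the same degree as $x$. Finally, $x\restrict n$ is the leftmost node of length $n$ in $T\setminus W$. Hence $x$ is arithmetical in $W$, and $W$ is not hyperarithmetical.
\end{proof}

For the rest of the paper, $L$ is the order from Lemma \ref{lem:order} and $W$ is its well-founded part.

\subsection{The separation}

\begin{proposition}\label{prop:collapse}
Let $Z\in\{\emptyset,\emptyset'\}$, and let $\A$ be a computable structure such that $Z\oplus g\in\CatSpec(\A)$ for every tight descending sequence $g$ of $L$. Then $I(\A)$ is $\Sigma^0_3(Z)$.
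\end{proposition}
\begin{proof}
Let $J$ be the set of $e$ such that $\M_e$ is total and there is a $Z$-c.e.\ back-and-forth system of length $5$ from $\A$ to $\M_e$. That six given $Z$-c.e.\ sets form such a system is a $\Pi^0_2(Z)$ statement, so $J$ is $\Sigma^0_3(Z)$. By Lemma \ref{lem:systems}, $I(\A)\subseteq J$.

Suppose that $e\in J\setminus I(\A)$. Theorem \ref{thm:pairs}, with $\B=\M_e$, gives $\emptyset^{(5)}\le_mI(\A)$. But for the sequence $g$ of Lemma \ref{lem:order}, Lemma \ref{lem:basic}(2) gives
\[ I(\A)\le_T(Z\oplus g)'''\le_Tg^{(4)}. \]
This contradicts the choice of $g$. Hence $I(\A)=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be the set of degrees that compute $\emptyset'$ and, for each $a\in L\setminus W$, compute an infinite descending sequence below $a$. This is a path spectrum: use the class $\{\emptyset'\}$ and, for every $a\in L$, the tree of finite descending sequences below $a$.

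If $X\in S$, then $a\notin W$ exactly when $X$ computes a descending sequence below $a$. So $W$ is arithmetical in $X$. Now $W$ is $\Pi^1_1$ and not hyperarithmetical, so $\cO$ is hyperarithmetical in $W$ by Spector's theorem. Therefore $\cO$ is hyperarithmetical in $X$.

Suppose that $S\subseteq\CatSpec(\A)$. Every tight descending sequence $g$ has $\emptyset'\oplus g\in S$, so $I(\A)$ is $\Sigma^0_3(\emptyset')$ by Proposition \ref{prop:collapse}. By parts (3) and (4) of Lemma \ref{lem:basic}, $\CatSpec(\A)$ has a member in which $\cO$ is not hyperarithmetical. This member is not in $S$.
\end{proof}

\section{Total path spectra}\label{sec:total}

We turn to Theorem \ref{thm:total}. One direction is Lemma \ref{lem:basic}(3) with $Z=\emptyset$. For the other, we first realize the spectrum of a single tree and then take an intersection.

Both steps control the computable copies of a structure by giving its elements temporary labels, a technique used in \cite{DKLLMT15,Tur20}. In the constructions of \cite{Tur20,CR24}, the hard isomorphism has to follow the true path of the priority tree, which is why $\mathbf 0''$ appears. Here the labels will serve only to make a structure absorb extra pieces. The hard isomorphism will come from applying this twice.

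\subsection{Enumerated structures}
An \define{enumerated structure} $\E$ is given by a c.e.\ domain and a c.e.\ set of true atomic facts. We write $\E[s]$ for the finite portion enumerated by stage $s$. An oracle $X$ computes an isomorphism of enumerated structures if that isomorphism is partial $X$-computable. Categoricity spectra and index sets of enumerated structures are defined using enumerated copies.

An infinite enumerated $\E$ gives a computable structure $\E^\circ$, as follows. Mark the elements of $\E$ by a unary predicate. For each true fact $R(a_1,\dots,a_n)$, add one new element, mark it by a unary predicate associated with $R$, and join it to $a_i$ by the $i$-th of a list of binary relations.

From a computable structure in the new language we can uniformly read off an enumerated structure $\F$, and it is a $\Pi^0_2$ condition that the given structure has the form $\F^\circ$. An oracle computes an isomorphism $\F\to\E$ exactly when it computes an isomorphism $\F^\circ\to\E^\circ$. So $\E^\circ$ has the same spectrum as $\E$, and its index set is $\Sigma^0_3$ if that of $\E$ is. We therefore work with enumerated structures throughout this section.

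Given a language, add a binary relation $\rho$ and infinitely many unary predicates, called \define{labels}. A \define{part} consists of a structure in the old language, one further element called its \define{root}, and some assignment of labels. The relation $\rho$ joins every element of the part, including the root, to the root. Once a set $\Lambda$ of labels is fixed and $\Q$ is nonempty, $\pl{\Q}$ denotes the part built on $\Q$ in which every element carries exactly the labels in $\Lambda$. Such parts are called \define{plain}.

\subsection{Absorbing parts}

\begin{lemma}\label{lem:absorb}
Let $(\cP_j)_{j\in\omega}$ be a uniformly enumerated sequence of nonempty structures. We can uniformly find a c.e.\ set $\Lambda$ of labels and an enumerated disjoint union of parts $\K$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every plain part of $\K$ is computably isomorphic to some $\pl{\cP_j}$.
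\item For every c.e.\ set $V$ and partial computable $j\colon V\to\omega$, the structure $\K\sqcup\bigsqcup_{n\in V}\pl{\cP_{j(n)}}$ is computably isomorphic to $\K$.
\item Suppose that $(\C_i)_{i\in\omega}$ is uniformly enumerated and that each $\C_i$ is isomorphic to the disjoint union of $\K$ with some, possibly empty, family of plain parts. Then there are uniformly enumerated nonempty structures $\Q_{i,n}$ and uniformly computable isomorphisms
\[ \C_i\cong\K\sqcup\bigsqcup_{n\in\omega}\pl{\Q_{i,n}}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\C^e_i)_{i\in\omega}$ be the $e$-th uniformly enumerated sequence of structures. We use the priority tree $2^{<\omega}$, with $0$ to the left of $1$. Nodes of length $e$ work on the $e$-th sequence.

Each part of $\K$ has a \define{kind} $j$, and at each stage it is \define{owned} by one node. It is created as a bare root carrying a fresh label, and we count this as its first refresh. To \define{refresh} it at a later stage $s$, we do three things:
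\begin{itemize}
\item enlarge it to consist of its root and a copy of $\cP_j[s]$;
\item declare \define{public} all labels that were assigned to it before its previous refresh;
\item give each of its elements a fresh label.
\end{itemize}
Public labels are enumerated into $\Lambda$, and at the end of every stage they are placed on all elements of $\K$. An assigned label that is not public is \define{private}. Thus a private label is carried by exactly one element, and a label stays private until its part has been refreshed twice more. A fact whose relation symbol is not a label is called \define{unlabeled}.

The \define{zone} of a node $\beta$ is the union of the parts owned by nodes that lie to the left of $\beta$ or extend $\beta\concat0$. Suppose $|\beta|=e$ and $\beta$ has had outcome $0$ exactly $n$ times since it was last initialized. Then $\beta$ holds finite maps $g_i$ for $i<n$. Its \define{test} at stage $s$ succeeds if there are injections $g_i$ from its current zone into $\C_i^e[s]$ for $i\le n$, extending the maps it holds, such that:
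\begin{enumerate}[label=(M\arabic*)]
\item $g_i$ maps the unlabeled facts of the zone onto the set of all unlabeled facts of $\C^e_i[s]$ that mention an element of its range;
\item $g_i(x)$ carries, in $\C_i^e[s]$, every private label that $x$ carries.
\end{enumerate}

\emph{Construction.} At stage $s$, first define $\delta_s\in2^s$ by recursion. The node $\delta_s\restrict e$ has outcome $0$ if its test succeeds, and it then keeps the first maps it finds. Otherwise it has outcome $1$.

Next, for each $\gamma$ with $\gamma\concat0\subseteq\delta_s$, initialize all nodes extending $\gamma\concat1$. They forget their maps, and their parts pass to $\gamma$.

Finally, each $\alpha\subseteq\delta_s$ refreshes the parts it owns and creates one new part of kind $j$ for each $j<s$.

\emph{Verification.} The \define{true path} is the leftmost path all of whose nodes are visited infinitely often. Ownership only passes to shorter nodes, so every part has a final owner, which lies on the true path or to its left. In the first case the part is refreshed infinitely often. It is then plain, and it is a copy of $\pl{\cP_j}$ by an isomorphism that we can compute from the part. In the second case it is finite and keeps a private label forever. This proves (a).

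The parts created by the empty node include a computable list of infinitely many copies of each $\pl{\cP_j}$. Shifting along these lists proves (b).

For (c), let $(\C_i)$ be the $e$-th sequence, and let $\beta$ be the node of length $e$ on the true path. Consider only stages after $\beta$ is last initialized. No part then leaves the zone of $\beta$. The zone changes only at stages where $\beta$ has outcome $0$, and it does so after the test. At such a stage each of its parts is refreshed at most once, and the only parts added to it are bare roots.

\begin{claim}\label{cl:true}
The node $\beta\concat0$ is on the true path.
\end{claim}
\begin{proof}
Otherwise the zone is eventually a fixed finite union of parts that are never refreshed again. For each $i$, let $h_i$ be an isomorphism onto $\C_i$ from the union of $\K$ with some plain parts.

Suppose $x$ is in the domain of the last map $g_i$ that $\beta$ defined, and let $\ell$ be the newest private label of $x$ at the time of that test. By (M2), $g_i(x)$ carries $\ell$. The part of $x$ is refreshed at most once afterwards, so $\ell$ is private forever. Hence $h_i(x)$ is the only element of $\C_i$ carrying $\ell$, and $g_i(x)=h_i(x)$.

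So the restrictions of the $h_i$ to the zone extend the maps held by $\beta$. They satisfy (M1) and (M2) at all large stages, and $\beta$ has outcome $0$ again. This is a contradiction.
\end{proof}

Let $\mathcal Z$ be the union of the zones of $\beta$, and now write $g_i$ for the union of the corresponding maps. The $g_i$ are uniformly computable.

\begin{claim}\label{cl:iso}
The map $g_i$ is an isomorphism from $\mathcal Z$ onto a union of parts of $\C_i$. The remaining parts of $\C_i$ are plain, and we can enumerate them uniformly in $i$.
\end{claim}
\begin{proof}
By (M1), $g_i$ is an isomorphism onto a union of parts if labels are ignored. Public labels are carried by all elements on both sides. A label that stays private belongs to a part whose final owner is to the left of the true path. That owner is to the left of $\beta$ or extends $\beta\concat0$, so the label is on an element $x\in\mathcal Z$. It occurs only once in $\C_i$, and by (M2) it is on $g_i(x)$. So $g_i$ respects all labels, and the remaining parts of $\C_i$ are plain.

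In particular, each remaining part has at least two elements. So at some successful test, its root is outside the range of $g_i$ and is already joined to another element. Conversely, a root seen in this state never enters the range. Indeed, the parts that are new to the zone at any later test are bare roots, and by (M1) none of them can be mapped to it. This gives the enumeration.
\end{proof}

The parts of $\K$ outside $\mathcal Z$ are plain, and we can enumerate them together with their kinds. The parts created by $\beta\concat0$ lie in $\mathcal Z$ and include a computable list of infinitely many copies of each $\pl{\cP_j}$. As in (b), it follows that $\mathcal Z$ is computably isomorphic to $\K$.

Together with Claim \ref{cl:iso}, this makes $\C_i$ computably isomorphic to the union of $\K$ with an enumerated family of plain parts, uniformly in $i$. By (b), we may add infinitely many copies of $\pl{\cP_0}$ to that family, and then index it by $\omega$.
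\end{proof}

\subsection{A single tree}

\begin{proposition}\label{prop:pair}
Let $\cH$ and $\cH'$ be isomorphic nonempty enumerated structures. We can uniformly find an enumerated structure $\A$, and a $\Sigma^0_3$ definition of its index set, such that $\CatSpec(\A)$ is the set of degrees computing an isomorphism from $\cH$ onto $\cH'$. Moreover, $\A$ has a single copy $\B$ such that every isomorphism $\B\to\A$ computes an isomorphism $\cH\to\cH'$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:absorb} to the constant sequence $\cH$. Call the result $\K_1$, and write $\pl{\cdot}_1$ for its plain parts.

List effectively, as $(\Q^j_n)_{n\in\omega}$ for $j\in\omega$, all uniformly enumerated sequences of structures in the language of $\cH$ whose domains contain $0$. Up to uniformly computable isomorphisms, the list contains every uniformly enumerated sequence of nonempty structures. Put
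\[ \cP_j=\K_1\sqcup\pl{\cH'}_1\sqcup\bigsqcup_n\pl{\Q^j_n}_1 . \]
Apply Lemma \ref{lem:absorb} to $(\cP_j)$, using a new root relation and new labels. Call the result $\A$, and write $\pl{\cdot}_2$ for its plain parts. Below, (a)--(c) refer to that lemma.

\emph{Upper bound.} Let $\M$ be an enumerated copy of $\A$. By (c), $\M$ is computably isomorphic to $\A\sqcup\bigsqcup_i\pl{\C_i}_2$ for some uniformly enumerated sequence $(\C_i)$. Each $\pl{\C_i}_2$ is a plain part of a copy of $\A$, so by (a) each $\C_i$ is isomorphic to some $\cP_j$. Thus (c) for $\K_1$ applies to $(\C_i)$, and $\M$ is computably isomorphic to a structure of the form
\begin{equation}\tag{$\dagger$}\label{eq:normal}
\A\sqcup\bigsqcup_i\Bigl\langle\K_1\sqcup\bigsqcup_n\pl{\Q^{j(i)}_n}_1\Bigr\rangle_2
\end{equation}
with $j$ computable.

Suppose $X$ computes an isomorphism $\cH\to\cH'$. By (b), $\K_1$ is computably isomorphic to $\K_1\sqcup\pl{\cH}_1$, and hence $X$-computably isomorphic to $\K_1\sqcup\pl{\cH'}_1$. So \eqref{eq:normal} is $X$-computably isomorphic to $\A\sqcup\bigsqcup_i\pl{\cP_{j(i)}}_2$. By (b), this is computably isomorphic to $\A$. Therefore $X\in\CatSpec(\A)$.

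\emph{The index set.} The last paragraph shows that every structure of the form \eqref{eq:normal} is a copy of $\A$. So $\M\cong\A$ if and only if $\M$ is computably isomorphic to \eqref{eq:normal} for some computable $j$. This condition is $\Sigma^0_3$.

\emph{Lower bound.} Let $\B=\A\sqcup\pl{\K_1}_2$. If every $\Q^j_n$ is a copy of $\cH$, then $\cP_j\cong\K_1$. So $\B\cong\A$ by (b).

An isomorphism $f\colon\B\to\A$ sends the added part onto a plain part of $\A$. By (a), $f$ therefore computes an isomorphism from $\K_1$ onto some $\cP_j$. The preimage of the part $\pl{\cH'}_1$ of $\cP_j$ is a plain part of $\K_1$, which by (a) is computably isomorphic to $\pl{\cH}_1$. So $f$ computes an isomorphism $\cH\to\cH'$.
\end{proof}

To pass from a tree to a pair of structures we use Turetsky's coding \cite{Tur20}, without its priority argument.

\begin{lemma}\label{lem:tree}
From an ill-founded computable tree $T$ we can uniformly find isomorphic enumerated structures $\cH$ and $\cH'$ such that a degree computes an isomorphism $\cH\to\cH'$ if and only if it computes a path through $T$.
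\end{lemma}
\begin{proof}
The elements of both structures are the pairs $(\sigma,F)$ with $\sigma\in T$ and $F$ a finite subset of $\{i:\sigma\concat i\in T\}$. A unary predicate for each $\sigma$ records the first coordinate. The relation $E_i$ joins $(\sigma,F)$ to $(\sigma,G)$ when $F\mathbin{\triangle}G=\{i\}$. A further relation joins $(\sigma,F)$ to $(\sigma\concat i,G)$ when the statements ``$i\in F$'' and ``$|G|$ is odd'' have the same truth value. Finally, a unary predicate holds of $(\emptyset,F)$ when $|F|$ is even in $\cH$, and when $|F|$ is odd in $\cH'$.

A bijection preserving the first coordinate and the $E_i$ has the form $(\sigma,F)\mapsto(\sigma,F\mathbin{\triangle}H_\sigma)$. It is an isomorphism $\cH\to\cH'$ exactly when $|H_\emptyset|$ is odd and, for all $\sigma\concat i\in T$, we have $i\in H_\sigma$ if and only if $|H_{\sigma\concat i}|$ is odd. An isomorphism thus computes a path, by always moving from $\sigma$ to $\sigma\concat\min H_\sigma$. Conversely, given a path $x$, put $H_{x\restrict n}=\{x(n)\}$, and let all other $H_\sigma$ be empty.
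\end{proof}

\subsection{Intersections}

\begin{lemma}\label{lem:intersect}
Let $(\A_n)_{n\in\omega}$ be a uniformly enumerated sequence of nonempty structures. There is an enumerated structure $\A$ with $\CatSpec(\A)=\bigcap_n\CatSpec(\A_n)$. If the index sets of the $\A_n$ are uniformly $\Sigma^0_3$, then the index set of $\A$ is $\Sigma^0_3$.
\end{lemma}
\begin{proof}
Run the construction of Lemma \ref{lem:absorb} with $\cP_n=\A_n$ and the following changes.
\begin{itemize}
\item A visited node creates a part only if it owns none. A node of length $n$ then creates one part of kind $n$, and marks its root with a \define{name}, a unary predicate used nowhere else. Names do not count as labels.
\item When a node is initialized, its part is not passed on. It is \define{frozen}: it loses its owner and is never refreshed again.
\item A node $\beta$ of length $e$ tests only the $e$-th enumerated structure, with a single map $g$. Its zone consists of all parts, frozen or not, created by nodes extending $\beta\concat0$ since $\beta$ was last initialized.
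\end{itemize}
Let $\A$ be the result. Let $N_n$ be the last part created by the node of length $n$ on the true path. It is a named copy of $\pl{\A_n}$, and its name can be computed from $n$ using $\emptyset''$. Every other part is finite, and each of its elements keeps a private label forever.

\begin{claim}\label{cl:finite}
Every enumerated copy $\C$ of $\A$ is computably isomorphic to a structure obtained from $\A$ by replacing $\A_n$ in $N_n$ with an enumerated copy, for finitely many $n$.
\end{claim}
\begin{proof}
Let $e$ be an index of $\C$, and let $\beta$ be the node of length $e$ on the true path. The proof of Claim \ref{cl:true} shows that $\beta\concat0$ is on the true path. By (M1) and (M2), $g$ is a computable isomorphism from the zone onto the union of the parts of $\C$ with the same names. Here labels are respected because a label that stays private occurs once in $\C$, in the part with the appropriate name.

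Outside the zone there are $N_0,\dots,N_e$, finitely many finite parts created by the time $\beta$ is last initialized, and the parts created later by nodes to the right of $\beta\concat0$. A part of the last sort is frozen the next time $\beta$ has outcome $0$. We wait for this and then find the image of each of its elements by searching for its last private label. The finitely many finite parts are matched nonuniformly. For $n\le e$, the part of $\C$ with the name of $N_n$ supplies the enumerated copy of $\A_n$.
\end{proof}

By the claim, $\bigcap_n\CatSpec(\A_n)\subseteq\CatSpec(\A)$. Conversely, replacing $\A_n$ in $N_n$ with any enumerated copy gives a copy of $\A$. Isomorphisms preserve names, so $\CatSpec(\A)\subseteq\CatSpec(\A_n)$.

Finally, the conclusion of Claim \ref{cl:finite} characterizes the copies of $\A$. It asserts that there are finitely many copies of the $\A_n$ and a computable isomorphism, and it refers to a $\emptyset''$-computable list of names. So it is $\Sigma^0_3$ when the index sets of the $\A_n$ are uniformly $\Sigma^0_3$.
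\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
Let $(T_n)$ be a uniformly computable sequence of ill-founded trees. Lemma \ref{lem:tree} and Proposition \ref{prop:pair} give uniformly enumerated structures $\A_n$, with uniformly $\Sigma^0_3$ index sets, such that $\CatSpec(\A_n)$ is the set of degrees computing a path through $T_n$. Let $\A$ be given by Lemma \ref{lem:intersect}. Then $\A^\circ$ is as required. The other direction is Lemma \ref{lem:basic}(3).
\end{proof}

\section{Consequences and questions}\label{sec:end}

Inside the cone above $\mathbf 0''$, the categoricity spectra are the path spectra. Among sets of degrees that contain the tight descending sequences of $L$, there is also an exact answer, and it is a different one.

\begin{theorem}\label{thm:exact}
Let $Z\in\{\emptyset,\emptyset'\}$. Let $S$ be a set of degrees computing $Z$ such that $Z\oplus g\in S$ for every tight descending sequence $g$ of $L$. Then $S$ is a categoricity spectrum if and only if it is a total path spectrum.
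\end{theorem}
\begin{proof}
One direction follows from Proposition \ref{prop:collapse} and Lemma \ref{lem:basic}(3). The other follows from Theorem \ref{thm:total}.
\end{proof}

\begin{corollary}
Both inclusions below are proper:
\[ \{\text{total path spectra}\}\subsetneq\{\text{categoricity spectra}\}\subsetneq\{\text{path spectra}\}. \]
Some bi-embeddable categoricity spectrum is not a categoricity spectrum.
\end{corollary}
\begin{proof}
The inclusions are Theorem \ref{thm:total} and Lemma \ref{lem:basic}(1), and the second is proper by Theorem \ref{thm:main}. The Harrison order has a $\Sigma^1_1$-complete index set \cite{GK02}. By Lemma \ref{lem:basic}(2), $\cO$ is arithmetical in every member of its spectrum, so by Lemma \ref{lem:basic}(4) that spectrum is not total. The last statement follows from Theorem \ref{thm:main} because every path spectrum is a bi-embeddable categoricity spectrum \cite[Theorem C]{Deg26}.
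\end{proof}

Proposition \ref{prop:pair} and Lemma \ref{lem:tree} also show that the upward closure of every nonempty $\Pi^0_2$ class is a categoricity spectrum, witnessed by one pair of copies. Examples are the degrees that compute a Martin-L\"of random set and the degrees that compute a diagonally noncomputable function. The case of a cone covers the results of \cite{CN22,CR24} mentioned in the introduction.

Two questions remain. Degrees of categoricity, the least elements of categoricity spectra, are hyperarithmetical \cite{CFS13}. The spectrum in Theorem \ref{thm:main} has no hyperarithmetical member, so it says nothing about them.

\begin{question}
Is the least element of a path spectrum, when there is one, always a degree of categoricity?
\end{question}

A counterexample could not be above $\mathbf 0''$, by \cite{Deg26}. By Theorem \ref{thm:total}, it could not be the least element of any total path spectrum.

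Theorem \ref{thm:main} and \cite{Deg26} place the threshold for the characterization by path spectra between the first and second jumps. We do not know what happens in between.

\begin{question}
Is there a degree $\mathbf c$ with $\mathbf 0'<\mathbf c<\mathbf 0''$ such that every path spectrum contained in the cone above $\mathbf c$ is a categoricity spectrum?
\end{question}

\end{document}
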